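# A short proof of Berglund's model for the universal family of bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berglund constructed a relative Sullivan model for the universal $\xi$-fibration and found explicit characteristic cochains for its total bundle. We give a direct proof. We write down the algebraic family, for which the cochain formula is a tautology, and then check that this family is universal. After looping once, the check concerns a linear map of simplicial vector spaces induced by the quasi-isomorphism $\Lambda\to A_{PL}\langle\Lambda\rangle$. No rational model for a mapping space or an evaluation map is needed.

## 1. The theorem

### Conventions

We work over $\mathbb Q$. Lie algebras are graded homologically and cdgas cohomologically, with $R^i=R_{-i}$. Write $A=A_{PL}$, $\Omega_n=A(\Delta^n)$ and $\langle R\rangle=\operatorname{Hom}_{cdga}(R,\Omega_\bullet)$. We pass freely from spaces to their singular complexes. A *rational equivalence* is a map inducing an isomorphism on rational homology.

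A dg Lie algebra $\mathfrak a$ is *nilpotent* if it is non-negatively graded and its lower central series terminates in each degree. It then defines a simplicial group
$$\Gamma\mathfrak a=\exp Z_0(\Omega_\bullet\otimes\mathfrak a),$$
denoted $\exp_\bullet(\mathfrak a)$ in [B22]. Twisting by a Maurer–Cartan (MC) element $\tau$ adds $[\tau,-]$ to the differential. The truncation $\langle0\rangle$ keeps the positive degrees and the $0$-cycles.

The Chevalley–Eilenberg complex $C_*(\mathfrak a)$ has the signs of [B22]. These make the 1-cochain $\omega\colon sx\mapsto x$ an MC element of $\operatorname{Hom}(C_*(\mathfrak a),\mathfrak a)$. If $\mathfrak a$ acts on a cdga $\Lambda$ by derivations, then $C^*(\mathfrak a,\Lambda)$ is $\operatorname{Hom}(C_*(\mathfrak a),\Lambda)$, with the action of $\omega$ added to the differential.

Suppose $\mathfrak a$ is nilpotent of finite type. Then $C^*(\mathfrak a)$ is a Sullivan algebra. Taking the image of $\omega$ identifies cdga maps $C^*(\mathfrak a)\to R$ with MC elements of $R\widehat\otimes\mathfrak a$, where $(R\widehat\otimes\mathfrak a)_n=\prod_iR^i\otimes\mathfrak a_{i+n}$.

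### The data

**The bundle.** Let $X$ be a finite CW complex that is simply connected, or just nilpotent. Let $\xi$ be a bundle $T\to X$, classified by $f_\xi\colon X\to BG$, with $BG$ nilpotent of finite $\mathbb Q$-type. As in [B22], bundles may be numerable fibre bundles or May's $\mathcal F$-fibrations. They have the covering homotopy property, and the space $\operatorname{map}(\xi,\gamma)$ of bundle maps to the universal bundle is weakly contractible.

**The holonomy.** Let $H$ be a connected monoid acting on $X$. Let $K=\operatorname{aut}_H(\xi)$ be the grouplike monoid of elements of $H$ together with a covering bundle map $\xi\to\xi$. The universal $\xi$-fibration with holonomy in $H$ is $X/\!/K\to BK$. Its total bundle $\zeta$ is $T/\!/K\to X/\!/K$.

**A model for the action.** Let $\Lambda$ be a finite type Sullivan model for $X$, and put $Y=\langle\Lambda\rangle$. We regard an $n$-simplex of $Y$ as a map of dg $\Omega_n$-algebras $y\colon\Omega_n\otimes\Lambda\to\Omega_n$.

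Let $\mathfrak h$ be a positively graded dg Lie algebra acting on $\Lambda$ by derivations. Then $\Gamma\mathfrak h$ acts on $\Omega_\bullet\otimes\Lambda$ by exponentiation, and on $Y$ by $h\cdot y=y\circ h^{-1}$. We assume that this *models the action of $H$*: the pairs $(H,X)$ and $(\Gamma\mathfrak h,Y)$ are joined by a zigzag of morphisms that are rational equivalences on both the monoids and the spaces.

**A model for the classifying map.** Let $\Pi$ be a nilpotent dg Lie algebra of finite type with a quasi-isomorphism $C^*(\Pi)\to A(BG)$. Let $\rho\colon BG\to\langle C^*(\Pi)\rangle$ be the adjoint map. Choose a basis $q_i$ of $\Pi$, with dual 1-cochains $p_i$.

Fix characteristic cochains $p_i(\xi)\in\Lambda$. This means that
$$\tau=\sum_ip_i(\xi)\otimes q_i\in\Lambda\widehat\otimes\Pi$$
is an MC element, and that the map $f\colon Y\to\langle C^*(\Pi)\rangle$ given by $f(y)=y(\tau)$ corresponds up to homotopy to $\rho f_\xi$ under the zigzag from $X$ to $Y$.

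Define
$$\mathfrak g=\mathfrak h^\xi=(\mathfrak h\ltimes\Lambda\widehat\otimes\Pi)^\tau\langle0\rangle,\qquad \mathfrak l=(\Lambda\widehat\otimes\Pi)^\tau\langle0\rangle .$$
Since $\mathfrak h$ is positively graded, $\mathfrak g=\mathfrak h\ltimes\mathfrak l$ as a graded Lie algebra. The dg ideal $\mathfrak l$ has quotient $\mathfrak h$, through which $\mathfrak g$ acts on $\Lambda$. Define 1-cochains $P_i\in C^*(\mathfrak g,\Lambda)$ by
$$P_i(s\mathfrak h)=0,\qquad P_i\big(s(x\otimes q)\big)=(-1)^{|x||q|}p_i(sq)\,x .$$

**Completions.** Write $\Pi$ as the limit of a tower $0=\Pi^0\leftarrow\Pi^1\leftarrow\cdots$ of central extensions with finite-dimensional kernels $J^r$, eventually constant in each degree. To obtain one, refine the truncations $\Pi/(\Pi_{>k}+\delta\Pi_{k+1})$ using the lower central series.

Replacing $\Pi$ by $\Pi^r$ defines $\mathfrak g^r$ and $\mathfrak l^r$, with limits $\mathfrak g$ and $\mathfrak l$. Each $\mathfrak g^r$ is nilpotent, because a nonzero bracket of degree $n$ has at most $n$ entries from $\mathfrak h$ and boundedly many from $\mathfrak l^r$. We read $\Omega_n\otimes\mathfrak g$ as $\lim_r\Omega_n\otimes\mathfrak g^r$, and likewise for $\mathfrak l$. This defines $\Gamma\mathfrak g$. If $\Pi$ is finite-dimensional, no completion occurs.

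### Statement

**Theorem** (Berglund [B22, Theorem 3.8]).

1. *The action of $\mathfrak g$ on $\Lambda$ models the action of $K$ on $X$. Precisely, up to weak equivalences of pairs there is a morphism $(K,X)\to(\Gamma\mathfrak g,Y)$ that rationalizes all homotopy groups, including $\pi_0K$.*

2. *The map $C^*(\mathfrak g)\to C^*(\mathfrak g,\Lambda)$ is a relative Sullivan algebra modelling the universal $\xi$-fibration, and $p_i(\xi)+P_i$ are characteristic cochains of $\zeta$. Precisely, $\varphi(p_i)=p_i(\xi)+P_i$ defines a cdga map, and the diagrams*
$$C^*(\mathfrak g)\longrightarrow C^*(\mathfrak g,\Lambda)\xleftarrow{\ \varphi\ }C^*(\Pi),$$
$$A(BK)\longrightarrow A(X/\!/K)\xleftarrow{\ f_\zeta^*\ }A(BG)$$
*are joined by a zigzag of quasi-isomorphisms that induces the given one on the right-hand terms.*

If $K$ is connected, the morphism in (1) is a rational equivalence of pairs in the sense above. For disconnected $K$, "models" must allow $\pi_0K$ to be rationalized. For example, $X=*$ and $G=\mathbb Z$ give $\mathbb Z\to\mathbb Q$.

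### Earlier work and what is new

Without a bundle, the derivation model for $B\operatorname{aut}_\circ(X)$ goes back to Sullivan [Su]. See Prigge [Pr] for the corresponding model of the universal fibration. Berglund found a Lie model for $B\operatorname{aut}_\circ(\xi)$ in [B20], and the theorem above, for simply connected $X$, in [B22]. Later models that incorporate deck transformations [BZ, BS] build on [B20]. The proof in [B22] is the only one I know of for the full theorem.

That proof identifies $BK$ with $\operatorname{map}(X,BG)_{f_\xi}/\!/H$ and models each ingredient of this expression. It uses:

- the MC model for mapping spaces and their components [B15], made equivariant in [B20];
- a model for homotopy orbits of MC spaces, built from outer actions, enveloping algebras and Quillen's principal dg coalgebra bundles [B20];
- an equivariant model for the evaluation map [B22, §3.5].

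The present proof uses none of these. Its new step is Proposition 5, which shows by linear algebra that $\Gamma\mathfrak g$ is the homotopy stabilizer of $f$, just as $K$ is the homotopy stabilizer of $f_\xi$. One recognition lemma then applies to both families and gives both parts of the theorem.

The three lemmas of §2 are known, and we include their short proofs. Lemmas 1 and 2 follow Berglund's note [B23], which credits an earlier version of Lemma 2 to Pridham. Lemma 3 is the argument of [B22, §2.3], in the tradition of Gottlieb [Go].

### Classical results used

Besides basic simplicial homotopy theory and basic facts about Sullivan algebras [FHT], we use the following.

**(S) Sullivan's theorems** [Su; BG]. Integration is a quasi-isomorphism from $A(S)$ to the rational cochains of $S$. If $R$ is a Sullivan algebra of finite type, then $\langle R\rangle$ is a rational nilpotent Kan complex and $R\to A\langle R\rangle$ is a quasi-isomorphism. In particular, $\rho$ is a rationalization.

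**(L) Localization** [BK; HMR, Chapter II]. Let $Z$ be nilpotent.

- The functor $\operatorname{map}(-,Z_{\mathbb Q})$ takes rational equivalences to weak equivalences.
- For a finite connected complex $X$, each component of $\operatorname{map}(X,Z)$ is nilpotent, and its rationalization is the corresponding component of $\operatorname{map}(X,Z_{\mathbb Q})$.
- The Bousfield–Kan functor $\mathbb Q_\infty$ rationalizes nilpotent spaces and takes rational equivalences to weak equivalences.

**(B) The bar construction** [May, §§7–8; DDK]. Let $K$ be a grouplike monoid, $W$ a right $K$-space and $X$ a left $K$-space. There are homotopy fibre sequences
$$K\to W\to B(W,K,*),\qquad X\to B(W,K,X)\to B(W,K,*).$$
If $K$ is a simplicial group acting freely on $W$, then $B(W,K,X)\to W\times_KX$ is a weak equivalence. The pair $(K,X)$ is recovered from $X/\!/K\to BK$, naturally up to weak equivalence, as the loop group of the base acting on the homotopy fibre.

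## 2. Three elementary lemmas

**Lemma 1.** *Let $V(\bullet)$ be a simplicial dg $\Omega_\bullet$-module such that each $V(0)\to V(n)$ is a quasi-isomorphism. Then $\pi_kZ_0V(\bullet)\cong H_kV(0)$ naturally, for $k\ge0$.*

*Proof.* Let $V_j,Z_j,B_j,H_j$ be the simplicial vector spaces of chains, cycles, boundaries and homology in degree $j$. By hypothesis $H_j$ is constant. The space $V_j$ is contractible, because it is a module over the simplicial ring $\Omega^0_\bullet$, in which an edge joins $0$ to $1$. The exact sequences
$$0\to Z_{j+1}\to V_{j+1}\to B_j\to0,\qquad 0\to B_j\to Z_j\to H_j\to0$$
therefore give $\pi_0Z_j\cong H_j$, and $\pi_kZ_j\cong\pi_kB_j\cong\pi_{k-1}Z_{j+1}$ for $k\geq1$. ∎

Let $\mathfrak a$ be nilpotent, or the limit of a tower of nilpotent dg Lie algebras. Write $D$ for the differential of $\Omega_n\otimes\mathfrak a$. The Poincaré lemma gives an operator $\kappa$, acting on the factor $\Omega_n$, with
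$$D\kappa+\kappa D=1-\varepsilon,$$
where $\varepsilon$ is evaluation at a vertex. So Lemma 1 applies to $\Omega_\bullet\otimes\mathfrak a$, and $\pi_k\Gamma\mathfrak a\cong H_k(\mathfrak a)$.

Put
$$E\mathfrak a=\exp\big((\Omega_\bullet\otimes\mathfrak a)_0\big),\qquad B\mathfrak a=\operatorname{MC}(\Omega_\bullet\otimes\mathfrak a).$$
Thus $B\Pi=\langle C^*(\Pi)\rangle$. The group $E\mathfrak a$ is contractible by the proof of Lemma 1. It acts on $B\mathfrak a$ by the usual gauge action [GM]:
$$e^x\cdot b=b-\Phi_x\big(Dx+[b,x]\big),\qquad \Phi_x=\sum_{k\ge0}\frac{\operatorname{ad}_x^k}{(k+1)!}.\tag{1}$$
Since $\Phi_x$ is invertible, stabilizers are cut out by a *linear* equation:
$$e^x\cdot b=b\iff Dx+[b,x]=0.\tag{2}$$

**Lemma 2.** *The map $a\mapsto a\cdot0$ induces an isomorphism $E\mathfrak a/\Gamma\mathfrak a\cong B\mathfrak a$.*

*Proof.* By (2), the stabilizer of $0$ is $\Gamma\mathfrak a$. It remains to prove transitivity. Suppose $\mathfrak a$ is nilpotent, with lower central series $F^p$, and let $b\in\Omega_n\otimes F^p$ be an MC element. Then $\varepsilon b\in\mathfrak a_{-1}=0$ and $Db=-\frac12[b,b]\in\Omega_n\otimes F^{p+1}$. Hence
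$$e^{\kappa b}\cdot b\equiv b-D\kappa b=\kappa Db\equiv0\pmod{\Omega_n\otimes F^{p+1}}.$$
Only $\mathfrak a_{<n}$ contributes to $(\Omega_n\otimes\mathfrak a)_{-1}$, so iterating $b\mapsto e^{\kappa b}\cdot b$ reaches $0$. The resulting gauge transformation is natural in $\mathfrak a$, so the conclusion passes to limits of towers. ∎

For the recognition lemma, let $K$ be any grouplike monoid acting on a space $X$. Given a right $K$-space $W$ and a $K$-map $c\colon W\to\operatorname{map}(X,Z)$, evaluation defines a diagram
$$\mathcal S(W,K,X)=\big[\,B(W,K,*)\longleftarrow B(W,K,X)\longrightarrow Z\,\big].$$
This is a family of copies of $X$ with a map from its total space to $Z$.

**Lemma 3.** *Suppose $K$ acts through a homomorphism to a connected monoid $H$, and $W$ is weakly contractible. Choose $w_0\in W$, and let $M\subset\operatorname{map}(X,Z)$ be the component of $c(w_0)$. If the square*
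$$\begin{array}{ccc}K&\xrightarrow{\ w_0\cdot\ }&W\\ \downarrow&&\downarrow{\scriptstyle c}\\ H&\xrightarrow{\ c(w_0)\cdot\ }&M\end{array}\tag{3}$$
*is homotopy cartesian, then $\mathcal S(W,K,X)\to\mathcal S(M,H,X)$ is a termwise weak equivalence.*

*Proof.* By (B), the homotopy fibres of the horizontal maps are the loop spaces of $B(W,K,*)$ and $B(M,H,*)$. Both of these bases are connected, so the map between them is a weak equivalence. Both total spaces have homotopy fibre $X$ over their bases, so the map of total spaces is one too. ∎

The hypothesis says that $K$ is the homotopy stabilizer of $c(w_0)$ under $H$.

## 3. The algebraic family

Write an $n$-simplex of $B\mathfrak g$ as $b=\alpha+\beta$, with $\alpha\in\Omega_n\otimes\mathfrak h$ and $\beta\in\Omega_n\otimes\mathfrak l$. The MC equation for $b$ says that $\alpha+(\tau+\beta)$ is an MC element of the untwisted semidirect product. Its two components are
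$$D\alpha+\tfrac12[\alpha,\alpha]=0,\qquad (D+\alpha)(\tau+\beta)+\tfrac12[\tau+\beta,\tau+\beta]=0,\tag{4}$$
where $D$ is now the untwisted differential. The first makes $\Lambda_\alpha=(\Omega_n\otimes\Lambda,D+\alpha)$ a dg $\Omega_n$-algebra. The second says that $\tau+\beta$ is an MC element of $\Lambda_\alpha\widehat\otimes\Pi$.

Let $Y_{\mathfrak g}$ be the simplicial set of pairs $(b,y)$, where $b\in(B\mathfrak g)_n$ and $y\colon\Lambda_\alpha\to\Omega_n$ is a map of dg $\Omega_n$-algebras. The *algebraic family* is
$$B\mathfrak g\longleftarrow Y_{\mathfrak g}\xrightarrow{\ \chi\ }B\Pi,\qquad \chi(b,y)=y(\tau+\beta).\tag{5}$$

**It is a Borel construction.** An element $a\in(E\mathfrak g)_n$ acts on the graded algebra $\Omega_n\otimes\Lambda$ through its image $e^x\in(E\mathfrak h)_n$. We have $e^xDe^{-x}=D-\Phi_x(Dx)=D+\alpha$, where $\alpha$ is the $\mathfrak h$-component of $a\cdot0$. So $a$ is an isomorphism $\Lambda_0\to\Lambda_\alpha$. By Lemma 2, we obtain an isomorphism over $B\mathfrak g$:
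$$E\mathfrak g\times_{\Gamma\mathfrak g}Y\xrightarrow{\ \cong\ }Y_{\mathfrak g},\qquad(a,y)\mapsto(a\cdot0,\ y\circ a^{-1}).\tag{6}$$

**Proposition 4.** *The map $C^*(\mathfrak g)\to C^*(\mathfrak g,\Lambda)$ is a relative Sullivan algebra, $\varphi$ is a cdga map, and the diagram $C^*(\mathfrak g)\to C^*(\mathfrak g,\Lambda)\leftarrow C^*(\Pi)$ is quasi-isomorphic to $A$ applied to (5).*

*Proof.* Since $\Lambda$ has finite type, $C^*(\mathfrak g,\Lambda)=C^*(\mathfrak g)\otimes\Lambda$ as a graded algebra. Choose generators $V\oplus U\oplus dU$ for $\Lambda$, with $V$ generating a minimal Sullivan algebra [FHT, Theorem 14.9]. Give $V^k$, $U^k$ and $d(U^k)$ weight $k$.

Every $\theta\in\mathfrak h$ sends the generators of weight $k$ into the dg subalgebra generated by those of smaller weight. For $V^k$ and $U^k$ this holds by degree. For $d(U^k)$ it follows from $\theta du=\pm d\theta u\pm(\delta\theta)u$. Order the generators by weight. Within weight $k$, take $d(U^k)$, then $U^k$, then $V^k$ in a Sullivan order. This exhibits a relative Sullivan algebra.

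The $\mathfrak l$-component of the universal MC element $\omega$ lies in
$$\operatorname{Hom}(C_*(\mathfrak g),\Lambda\widehat\otimes\Pi)=C^*(\mathfrak g,\Lambda)\widehat\otimes\Pi .$$
It equals $\sum_iP_i\otimes q_i$. Indeed, the sign in the definition of $P_i$ is the Koszul sign for moving $q$ past $s(x\otimes q)$. Applying (4) to $\omega$ shows that
$$\tau+\sum_iP_i\otimes q_i=\sum_i\big(p_i(\xi)+P_i\big)\otimes q_i$$
is an MC element. Thus $\varphi$ is a cdga map.

Suppose now that $\Pi$ is finite-dimensional and $\mathfrak h$ has finite type, so that $\mathfrak g$ is nilpotent of finite type. A map $C^*(\mathfrak g)\to\Omega_n$ is the same as a simplex $b$, the image of $\omega$. The pushout of $C^*(\mathfrak g,\Lambda)$ along this map is $\Lambda_\alpha$, and the MC element just displayed becomes $\tau+\beta$. Hence (5) is exactly the realization of our diagram of Sullivan algebras, and (S) finishes the proof.

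The general case follows by the limit argument in §6. ∎

## 4. The algebraic family is universal

Let $M=\operatorname{map}(Y,B\Pi)_f$. By (6), the map $\chi$ has a $\Gamma\mathfrak g$-equivariant adjoint
$$c\colon E\mathfrak g\to M,\qquad c(a)(y)=\chi(a\cdot0,\ y\circ a^{-1}),$$
and $c(1)=f$.

**Proposition 5.** *The following square is homotopy cartesian:*
$$\begin{array}{ccc}\Gamma\mathfrak g&\longrightarrow&E\mathfrak g\\ \downarrow&&\downarrow{\scriptstyle c}\\ \Gamma\mathfrak h&\xrightarrow{\ f\cdot\ }&M.\end{array}$$

*Proof.* We replace $c$ by a fibration and compare the vertical fibres.

*Step 1: factor $c$.* Put $\mathcal E=\operatorname{map}(Y,E\Pi)$, a contractible simplicial group. Since $\Pi$ has finite type, its $n$-simplices are the degree $0$ elements of $A(\Delta^n\times Y)\widehat\otimes\Pi$. The canonical cdga maps $\Omega_n\otimes\Lambda\to A(\Delta^n\times Y)$ induce a map of simplicial dg $\Omega_\bullet$-modules
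$$j\colon\ \Omega_\bullet\otimes\mathfrak l\longrightarrow\big(A(\Delta^\bullet\times Y)\widehat\otimes\Pi\big)^\tau .\tag{7}$$
In degree $0$, this is a map $j\colon E\mathfrak l\to\mathcal E$.

The group $E\mathfrak g$ does not depend on the differential, so $E\mathfrak g=E\mathfrak h\ltimes E\mathfrak l$. Write $a=uw$, with $u=e^x\in E\mathfrak h$ and $w\in E\mathfrak l$. Put $\sigma=\tau+w\cdot0$ and $a\cdot0=\alpha+\beta$. With $D$ untwisted, formula (1) in $\mathfrak g$ gives
$$\tau+\alpha+\beta=\sigma-\Phi_x\big(Dx+[\sigma,x]\big)=e^{\operatorname{ad}_x}\sigma-\Phi_x(Dx).$$
The last term lies in $\Omega_n\otimes\mathfrak h$, so $\tau+\beta=u(\sigma)$. Therefore
$$c(a)(y)=y(\sigma)=y(w)\cdot y(\tau),$$
where the second equality is (1) again. Thus $c$ factors as
$$E\mathfrak g\xrightarrow{\ uw\,\mapsto\, j(w)\ }\mathcal E\xrightarrow{\ o\ }M,\qquad o(v)=v\cdot f .$$
Both $E\mathfrak g$ and $\mathcal E$ are contractible, so we may replace $c$ by $o$ in the square.

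*Step 2: both vertical maps are now fibrations.* Consider
$$E\Pi\times B\Pi\to B\Pi\times B\Pi,\qquad(v,b)\mapsto(v\cdot b,\ b).$$
By Lemma 2, every simplex of the target has the form $(v_1\cdot0,v_2\cdot0)$. Over this simplex, $g\mapsto v_1gv_2^{-1}$ trivializes the map with fibre $\Gamma\Pi$. It is therefore a fibre bundle with Kan fibre, hence a Kan fibration. Applying $\operatorname{map}(Y,-)$ and restricting to $M\times\{f\}$ shows that $o$ is a Kan fibration.

Since $\mathfrak h_0=0$, every $0$-cycle $z$ of $\Omega_n\otimes\mathfrak h$ equals $D\kappa z$. It lifts to the cycle $D\kappa z+[\tau,\kappa z]$ of $\Omega_n\otimes\mathfrak g$. So $\Gamma\mathfrak g\to\Gamma\mathfrak h$ is a surjection of simplicial groups, hence a Kan fibration. Its kernel is $\Gamma\mathfrak l$.

*Step 3: the map of fibres is linear.* The group $\Gamma\mathfrak h$ has one vertex, so it remains to show that $j\colon\Gamma\mathfrak l\to o^{-1}(f)$ is a weak equivalence. By (2), this map is exactly $Z_0$ applied to (7).

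The construction $R\mapsto(R\widehat\otimes\Pi)^\tau$ preserves quasi-isomorphisms of cdgas under $\Lambda$. Indeed, it is the limit of the tower of surjections $(R\otimes\Pi^r)^\tau$. The successive kernels are the untwisted complexes $R\otimes J^r$, because $J^r$ is central. The five lemma and the Milnor exact sequence give the claim.

Apply this first to $A(Y)\to A(\Delta^n\times Y)$. It shows that the target of (7), like the source, satisfies the hypothesis of Lemma 1. By that lemma, the map on $\pi_k$, for $k\ge0$, is
$$H_k(\mathfrak l)=H_k\big((\Lambda\widehat\otimes\Pi)^\tau\big)\longrightarrow H_k\big((A(Y)\widehat\otimes\Pi)^\tau\big).$$
This is an isomorphism because $\Lambda\to A(Y)$ is a quasi-isomorphism. ∎

## 5. Proof of the theorem

**The topological family.** Let $W=\operatorname{map}(\xi,\gamma)$ and $M_\xi=\operatorname{map}(X,BG)_{f_\xi}$. Let $W\to M_\xi$ be the forgetful map, and choose $w_0\in W$ over $f_\xi$.

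In the square (3) for these data, the vertical maps are fibrations by the covering homotopy property. Their fibres are the spaces of bundle maps $\xi\to\xi$ and $\xi\to f_\xi^*\gamma$ over the identity of $X$. The map between them is an equivalence, since $w_0$ gives an equivalence $\xi\to f_\xi^*\gamma$ over $X$. By Lemma 3,
$$\mathcal S(W,K,X)\simeq\mathcal S(M_\xi,H,X).$$

Since $W$ is weakly contractible, the fibration in $\mathcal S(W,K,X)$ is equivalent to $X/\!/K\to BK$. Its map to $BG$ classifies $\zeta$, because it is covered by the bundle map from $B(W,K,T)$ to $\gamma$ induced by $(w,t)\mapsto w(t)$.

**The algebraic family.** By (6) and (B), the diagram (5) is equivalent to $\mathcal S(E\mathfrak g,\Gamma\mathfrak g,Y)$. By Proposition 5 and Lemma 3,
$$\mathcal S(E\mathfrak g,\Gamma\mathfrak g,Y)\simeq\mathcal S(M,\Gamma\mathfrak h,Y).$$

**Comparison.** The bar construction preserves rational equivalences in all three variables, by the Künneth theorem in each simplicial degree. So by (L), replacing $BG$ by $B\Pi$ along $\rho$ changes $\mathcal S(M_\xi,H,X)$ by a termwise rational equivalence.

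Next, let $(H',X')\to(H'',X'')$ be an arrow in the zigzag from $(H,X)$ to $(\Gamma\mathfrak h,Y)$. Let $M'\subset\operatorname{map}(X',B\Pi)$ and $M''\subset\operatorname{map}(X'',B\Pi)$ be the components corresponding to $\rho f_\xi$. By (L), restriction $M''\to M'$ is an $H'$-equivariant weak equivalence. We obtain termwise rational equivalences
$$\mathcal S(M',H',X')\longleftarrow\mathcal S(M'',H',X')\longrightarrow\mathcal S(M'',H'',X'').$$
By the choice of $\tau$, the component at the end of the zigzag is $M$. Altogether, the diagrams
$$BK\leftarrow X/\!/K\xrightarrow{f_\zeta}BG\qquad\text{and}\qquad B\mathfrak g\leftarrow Y_{\mathfrak g}\xrightarrow{\chi}B\Pi\tag{8}$$
are joined by termwise rational equivalences that induce $\rho$ on the last term. Applying $A$ and Proposition 4 proves part (2).

**The action.** The spaces $BK$, $X/\!/K$, $B\mathfrak g$ and $Y_{\mathfrak g}$ fibre over the simply connected spaces $BH$ or $B\Gamma\mathfrak h$. Their fibres are $M_\xi$, $M_\xi\times X$, $M$ and $M\times Y$, which are connected and nilpotent by (L) and (S).

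Hence all four spaces are nilpotent. Indeed, the fundamental group of each fibre surjects onto that of the total space, and it acts nilpotently on the homotopy groups of the fibre and trivially on those of the base. The last two spaces are also rational, since their bases and fibres are.

Applying $\mathbb Q_\infty$ to the zigzag (8) now shows that $Y_{\mathfrak g}\to B\mathfrak g$ is, up to weak equivalence, the rationalization of $X/\!/K\to BK$. The induced map of homotopy fibres is also a rationalization, by the long exact sequences of homotopy groups. By (6) and (B), passing to loop groups acting on homotopy fibres gives the morphism $(K,X)\to(\Gamma\mathfrak g,Y)$ of part (1). ∎

## 6. Proposition 4 without finiteness assumptions

It remains to compare $C^*(\mathfrak g,\Lambda)$ with $A(Y_{\mathfrak g})$ in general. The same argument with coefficients $\mathbb Q$ compares $C^*(\mathfrak g)$ with $A(B\mathfrak g)$.

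**Nilpotent Lie algebras.** Let $\mathfrak a$ be nilpotent with a morphism to $\mathfrak h$, and define $Y_{\mathfrak a}$ as in §3. Then $\mathfrak a$ is the filtered union of its finitely generated dg subalgebras $\mathfrak a'$. Each has finite type, by nilpotence, and $Y_{\mathfrak a}=\bigcup Y_{\mathfrak a'}$. As in the proof of Proposition 4, (S) gives quasi-isomorphisms $C^*(\mathfrak a',\Lambda)\to A(Y_{\mathfrak a'})$. Their inverse limit is a natural cdga map
$$\eta\colon C^*(\mathfrak a,\Lambda)\to A(Y_{\mathfrak a}).$$

After integration, the map for $\mathfrak a'$ is the dual of a natural chain map $N_*(Y_{\mathfrak a'})\to C^*(\mathfrak a',\Lambda)^\vee$, where $N_*$ denotes normalized rational chains. This uses that $C^*(\mathfrak a',\Lambda)$ has finite type. These chain maps are quasi-isomorphisms, so their filtered colimit is one too. The dual of that colimit is $\eta$ followed by integration. Thus $\eta$ is a quasi-isomorphism.

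**The tower.** Applying this to each $\mathfrak g^r$ gives maps
$$C^*(\mathfrak g,\Lambda)\longleftarrow C^*(\mathfrak g^r,\Lambda)\xrightarrow{\ \simeq\ }A(Y_{\mathfrak g^r})\longrightarrow A(Y_{\mathfrak g}).\tag{9}$$
The successive kernels in the tower $(\mathfrak h\ltimes\Lambda\otimes\Pi^r)^\tau$ have homology $H^*(X)\otimes H_*(J^r)$. Since $X$ is finite, the lowest degree of this homology tends to infinity with $r$. Hence, for any $m$ and all large $r$, the map $\mathfrak g\to\mathfrak g^r$ is an isomorphism on $H_{\le m}$.

For such $r$, both outer maps in (9) are isomorphisms on cohomology in degrees below $m$:

- For the left map, $C^*(\mathfrak a,\Lambda)$ is dual to the twisted complex $C_*(\mathfrak a)\otimes\Lambda^\vee$. Filter this complex by word length. The associated graded has homology $\operatorname{Sym}(sH_*\mathfrak a)\otimes H_*(X)$, and we compare $\mathfrak a=\mathfrak g$ with $\mathfrak a=\mathfrak g^r$.
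- For the right map, $\Gamma\mathfrak g\to\Gamma\mathfrak g^r$ is an isomorphism on $\pi_{\le m}$ by Lemma 1, and we compare the Borel constructions (6).

We therefore obtain quasi-isomorphisms
$$C^*(\mathfrak g,\Lambda)\xleftarrow{\ \simeq\ }\operatorname*{colim}_rC^*(\mathfrak g^r,\Lambda)\xrightarrow{\ \simeq\ }A(Y_{\mathfrak g}).$$
By naturality they are compatible with the corresponding maps for the base.

They are also compatible with the maps from $C^*(\Pi)=\operatorname{colim}_rC^*(\Pi^r)$. The map $\varphi$ is natural in $\Pi^r$. The identity between $\eta\varphi$ and $\chi^*$ is checked one simplex at a time, and each simplex of $Y_{\mathfrak g^r}$ lies in some $Y_{\mathfrak a'}$, where the computation of §3 applies. This completes the proof of Proposition 4, and of the theorem. ∎

## References

- **[B15]** A. Berglund, *Rational homotopy theory of mapping spaces via Lie theory for $L_\infty$-algebras*, Homology Homotopy Appl. 17 (2015); arXiv:1110.6145.
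- **[B20]** A. Berglund, *Rational models for automorphisms of fiber bundles*, Doc. Math. 25 (2020); arXiv:1703.03747.
- **[B22]** A. Berglund, *Characteristic classes for families of bundles*, Selecta Math. 28 (2022); arXiv:2012.12170. Numbering refers to the arXiv version.
- **[B23]** A. Berglund, *On exponential groups and Maurer–Cartan spaces*, arXiv:2305.06904.
- **[BS]** A. Berglund and R. Stoll, *Equivariant algebraic models for relative self-equivalences and block diffeomorphisms*, arXiv:2501.01865.
- **[BZ]** A. Berglund and T. Zeman, *Algebraic models for classifying spaces of fibrations*, Geom. Topol. 29 (2025), 3567–3634.
- **[BG]** A. K. Bousfield and V. K. A. M. Gugenheim, *On PL de Rham theory and rational homotopy type*, Mem. Amer. Math. Soc. 179 (1976).
- **[BK]** A. K. Bousfield and D. M. Kan, *Homotopy limits, completions and localizations*, Lecture Notes in Math. 304, Springer, 1972.
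- **[DDK]** E. Dror, W. G. Dwyer and D. M. Kan, *Equivariant maps which are self homotopy equivalences*, Proc. Amer. Math. Soc. 80 (1980), 670–672.
- **[FHT]** Y. Félix, S. Halperin and J.-C. Thomas, *Rational homotopy theory*, Springer, 2001.
- **[GM]** W. M. Goldman and J. J. Millson, *The deformation theory of representations of fundamental groups of compact Kähler manifolds*, Publ. Math. IHÉS 67 (1988), 43–96.
- **[Go]** D. H. Gottlieb, *Applications of bundle map theory*, Trans. Amer. Math. Soc. 171 (1972), 23–50.
- **[HMR]** P. Hilton, G. Mislin and J. Roitberg, *Localization of nilpotent groups and spaces*, North-Holland, 1975.
- **[May]** J. P. May, *Classifying spaces and fibrations*, Mem. Amer. Math. Soc. 155 (1975).
- **[Pr]** N. Prigge, *Tautological rings of fibrations*, arXiv:1905.02676.
- **[Su]** D. Sullivan, *Infinitesimal computations in topology*, Publ. Math. IHÉS 47 (1977), 269–331.
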